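\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}

\begin{document}
\title{Rooted and unlabelled enumeration\\
of non-overlapping clusters of regular $k$-gons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cell-growth problem asks for the number of plane figures made of $n$
regular $k$-gons glued along their sides without overlap. For general $k$ it
has been solved only after dropping the non-overlap condition, which leads to
$k$-gonal 2-trees. We keep this condition and solve the problem asymptotically
in $k$. The number of unlabelled figures is
$\frac{k^{n-2}}{2n}(1+O(n^2/k))$, uniformly for $4\le n\le\sqrt k$. For fixed
$k$ and $n\to\infty$, the growth constant is $k+O(\sqrt k\log k)$, whereas that
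of $k$-gonal 2-trees is asymptotic to $ek$. The proof rests on a stability
theorem for the Brydges--Imbrie formula for branched polymers.
\end{abstract}

\section{Introduction}

A \emph{cluster} is a finite set of congruent regular $k$-gons in the plane,
called \emph{cells}, whose interiors are disjoint and whose \emph{adjacency
graph} is connected. Here two cells are adjacent when they have a whole side in
common. The cluster is \emph{tree-like} if this graph is a tree. For $k=3$, $4$
and $6$, clusters are the polyiamonds, polyominoes and polyhexes. We denote by
$a_k(n)$ the number of \emph{unlabelled} clusters with $n$ cells, that is, of
clusters up to congruence.

The determination of $a_k(n)$ is the \emph{cell-growth problem}; see Read
\cite{Read} and Harary and Palmer \cite{HP}. In 1967, Klarner \cite{Kl} proved
that $a_4(n)^{1/n}$ has a limit. This limit lies between $4.0025$ and $4.5252$
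\cite{BRS,BS}, but its value is unknown. Following Parisi and Sourlas \cite{PS},
one expects that $a_k(n)\sim c_k\lambda_k^n/n$ as $n\to\infty$. Bounds in this
direction for polyominoes are given by Madras \cite{Ma} and Bui \cite{Bui}.

The problem for arbitrary $k$ was taken up in 1975 by Harary, Palmer and Read
\cite{HPR}. They enumerated tree-like assemblies of $k$-gons in which overlaps
are permitted, in other words outerplanar $k$-gonal 2-trees. Labelle, Lamathe
and Leroux \cite{LLL} later enumerated all $k$-gonal 2-trees and studied their
growth constant as a function of $k$. For both families, this constant is
asymptotic to $ek$. These results come from functional equations, which are
available because the branches of a 2-tree can be chosen independently. The
non-overlap condition destroys this independence.

In 2006, Koch and Kurz \cite{KK} returned to the problem without overlaps. They
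found formulas for $a_k(n)$ when $n\le4$, and tabulated further values by
computer. To our knowledge, the asymptotic behaviour in $k$ has not been
determined, either for $a_k(n)$ with $n\ge5$ or for the growth constant.

The present paper determines both. Fix a cell $P$, and call a cluster
\emph{rooted} if $P$ is one of its cells. Let $\rho_k(n)$ be the number of rooted
clusters with $n$ cells, and $t_k(n)$ the number of those which are tree-like.
Throughout, we assume that $k\ge8$, and the constants implied by $O(\cdot)$ are
absolute.

\begin{theo}\label{th:count}
For $1\le n\le\sqrt k$, both $\rho_k(n)$ and $t_k(n)$ are equal to
$k^{n-1}(1+O(n^2/k))$. For $4\le n\le\sqrt k$, we have
\begin{equation}\label{eq:free}
a_k(n)=\frac{k^{n-2}}{2n}\left(1+O\Big(\frac{n^2}{k}\Big)\right).
\end{equation}
\end{theo}

\begin{theo}\label{th:growth}
For all $n\ge1$,
\begin{equation}\label{eq:uniform}
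k^{n-1}\exp\Big(-\frac{136\,n\log k}{\sqrt k}\Big)\le t_k(n)\le\rho_k(n)\le
k^{n-1}\exp\Big(\frac{7n}{\sqrt k}\Big).
\end{equation}
The growth constants $\lambda_k=\lim_n a_k(n)^{1/n}$ and
$\lambda_k^{\rm tree}=\lim_n t_k(n)^{1/n}$ exist, and
\begin{equation}\label{eq:lambda}
\lambda_k=k+O(\sqrt k\log k),\qquad
\lambda_k^{\rm tree}=k+O(\sqrt k\log k).
\end{equation}
\end{theo}

Thus, for large $k$, forbidding overlaps costs a factor $e$ per cell. This is in
contrast with lattice animals of high dimension, where self-avoidance is
negligible to first order and the growth constant is asymptotic to $e$ times the
number of neighbours \cite{MS}. Note also that (\ref{eq:free}) exhibits the
Parisi--Sourlas factor $1/n$ as long as $n=o(\sqrt k)$. We do not obtain this
factor for fixed $k$.

In Section 2, we study polymers of discs whose bond directions follow an
arbitrary distribution. Rooted clusters are compared with these polymers in
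Section 3. Symmetries are treated in Section 4, which completes the proof of
Theorem~\ref{th:count}. Section 5 contains the proof of Theorem~\ref{th:growth}
and an application to $k$-gonal 2-trees.

Our main tool is the following formula. It is due to Brydges and Imbrie \cite{BI};
the version with arbitrary lengths is the case of the complete graph in the
theorem of Kenyon and Winkler \cite{KW} on planar $G$-polymers. Let $\mu_0$ be
the uniform probability measure on the unit circle $\T\subset\C$.

\begin{theo}[\cite{BI,KW}]\label{th:BI}
Let $I$ be a set with $n$ elements, and let a length $r_{ij}>0$ be given for each
pair $\{i,j\}\subset I$. For a tree $T$ on $I$, place points $x_i\in\C$, $i\in I$,
so that each edge $\{i,j\}$ has length $r_{ij}$, the directions of the edges
being independent with law $\mu_0$. Let $v_T$ be the probability that
$|x_p-x_q|>r_{pq}$ for all pairs $\{p,q\}$ which are not edges. Then
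\[
\sum_T v_T=(n-1)!.
\]
\end{theo}

The cited papers use weak inequalities. This makes no difference, since for a
non-edge, $|x_p-x_q|^2$ is a nonconstant trigonometric polynomial in the angles.

\section{Polymers with prescribed bond directions}

Let $I$ be a finite nonempty set. Each pair $\{i,j\}\subset I$ is given a
\emph{bond length} $\ell_{ij}>0$ and an \emph{exclusion radius} $r_{ij}$. We
consider two cases:
\begin{itemize}
\item[(A)] $\ell_{ij}=r_{ij}$ for all pairs;
\item[(B)] $\ell_{ij}=1$ and $r_{ij}=\sigma$ for all pairs, where $\sigma>1$.
\end{itemize}
Case (A) will give the upper bounds and case (B) the lower bounds.

A \emph{signed tree} is a tree $T$ on $I$ with a proper colouring of its vertices
by $+$ and $-$. Every tree has two such colourings. The signs are needed because
adjacent cells point in opposite directions when $k$ is odd. A choice of a
direction $u_e\in\T$ for each edge $e$ determines points $x_i\in\C$, up to a
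common translation, by
\[
x_j-x_i=\ell_{ij}u_e\qquad(e=\{i,j\},\ i\text{ positive},\ j\text{ negative}).
\]
The choice is \emph{admissible} if $|x_p-x_q|>r_{pq}$ for every non-edge
$\{p,q\}$. For a probability measure $\mu$ on $\T$, let $w_T(\mu)$ be the
probability that independent directions with law $\mu$ are admissible, and put
\[
W_I(\mu)=\frac12\sum_{T\text{ signed}}w_T(\mu).
\]
Reversing all the signs replaces each $x_i$ by $-x_i$, and so does not change
$w_T(\mu)$. Hence $W_I(\mu)$ is also the sum of $w_T(\mu)$ over the signed trees
in which a given vertex is positive. By Theorem~\ref{th:BI},
\begin{equation}\label{eq:initial}
W_I(\mu_0)\le(|I|-1)!,
\end{equation}
with equality in case (A). In case (B), this follows by lowering $\sigma$ to $1$.

The \emph{discrepancy} $\Delta(\mu)$ is the supremum of $|\mu(J)-\mu_0(J)|$ over
all closed arcs $J\subset\T$, single points included. We shall pass from $\mu_0$
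to $\mu$ one bond at a time, as in Lindeberg's replacement method. The error for
one bond is controlled by the number of arcs of forbidden directions, which we
now bound. In case (A), this is the classical fact that a union of discs has
linear complexity; see \cite{KLPS,Au}.

\begin{prop}\label{pr:arcs}
For $1\le s\le N$, let $C_s$ be the circle of radius $\ell_s$ and $D_s$ the closed
disc of radius $r_s$ with the same centre $c_s$. Suppose that either
$\ell_s=r_s$ for all $s$, or $\ell_s=1$ and $r_s=\sigma>1$ for all $s$. Then
there are integers $e_s\ge0$ with $\sum_se_s\le6N$ such that each set
\[
F_s=C_s\cap\bigcup_{s'\ne s}D_{s'}
\]
is either all of $C_s$ or a disjoint union of at most $e_s$ closed arcs.
\end{prop}

\begin{proof}
Put $\pi_s(z)=|z-c_s|^2-r_s^2$ and
\[
V_s=\{z\in\C:\ \pi_s(z)<\pi_{s'}(z)\text{ for all }s'\ne s\}.
\]
Note that $\pi_s\le0$ on $C_s$. If $V_s$ is empty, each $z\in C_s$ satisfies
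$\pi_{s'}(z)\le\pi_s(z)\le0$ for some $s'\ne s$. Then $F_s=C_s$, and we take
$e_s=0$.

The differences $\pi_s-\pi_{s'}$ are affine, so a nonempty $V_s$ is an open convex
polygon, possibly unbounded. It is a region of the power diagram of the distinct
discs among the $D_s$. Let $e_s$ be its number of sides. In this diagram, each
side separates two regions and two regions share at most one side. The dual graph
is thus a simple planar graph with at most $N$ vertices, and $\sum_se_s\le6N$.

For such an $s$, choose a set $S$ of $e_s$ indices, one for each side, such that
$V_s$ is defined by the inequalities $\pi_s<\pi_{s''}$, $s''\in S$. We claim that
every $z\in C_s\cap D_{s'}$, with $s'\ne s$, lies in $D_{s''}$ for some $s''\in S$.
If $z\notin V_s$, then $\pi_{s''}(z)\le\pi_s(z)\le0$ for some $s''\in S$, as
required. If $z\in V_s$, then $\pi_s(z)<\pi_{s'}(z)\le0$. This is impossible when
$\ell_s=r_s$, so all the discs have radius $\sigma$. In particular
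$c_{s'}\notin V_s$, and the segment from $z$ to $c_{s'}$ contains a boundary
point $y$ of $V_s$. For some $s''\in S$ we have
$|y-c_{s''}|=|y-c_s|\le|y-c_{s'}|$, whence
\[
|z-c_{s''}|\le|z-y|+|y-c_{s'}|=|z-c_{s'}|\le\sigma .
\]
This proves the claim. Finally, a closed disc meets a circle in the empty set, a
closed arc or the whole circle, and overlapping arcs can be merged.
\end{proof}

The accumulated errors will be majorized by the formal series
$U=\sum_{n\ge1}U_n(\varepsilon)x^n$ defined by the functional equation
\begin{equation}\label{eq:U}
U=x(1+U)e^{\varepsilon U}.
\end{equation}

\begin{prop}\label{pr:U}
We have $U_n(0)=1$ and
\begin{equation}\label{eq:ode}
U_n'=\frac n2\sum_{h=1}^{n-1}U_hU_{n-h}.
\end{equation}
Moreover, for $\varepsilon\ge0$,
\begin{equation}\label{eq:Ubound}
U_n(\varepsilon)\le\min\big(e^{\varepsilon n^2/2},\ e^{2n\sqrt\varepsilon}\big).
\end{equation}
\end{prop}

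\begin{proof}
For $\varepsilon=0$ we have $U=x/(1-x)$. Differentiating (\ref{eq:U})
logarithmically with respect to $\varepsilon$ and to $x$ gives
$\partial_\varepsilon U=U\cdot x\partial_xU$, which is (\ref{eq:ode}). By Lagrange
inversion,
\[
U_n(\varepsilon)=\frac1n\sum_{j=0}^{n-1}\binom n{j+1}\frac{(n\varepsilon)^j}{j!}
\le\sum_{j\ge0}\frac{(\varepsilon n^2)^j}{j!\,(j+1)!}.
\]
The first bound follows from $(j+1)!\ge2^j$. The second follows from
$\sum_j(y^j/j!)^2\le e^{2y}$, with $y=n\sqrt\varepsilon$.
\end{proof}

The equation for $\partial_\varepsilon U$ is of Burgers type. Majorants of this
kind were used for Mayer series by Brydges and Kennedy \cite{BK}.

\begin{theo}\label{th:stab}
\textsc{Stability theorem.} In either of the cases {\rm(A)} and {\rm(B)}, let
$|I|=n$ and let $\mu$ be a probability measure on $\T$ with discrepancy at most
$\Delta$. Then
\[
\frac12\sum_{T\text{ \rm signed}}|w_T(\mu)-w_T(\mu_0)|\le
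(n-1)!\,\big(U_n(12\Delta)-1\big).
\]
In particular, $W_I(\mu)\le(n-1)!\,U_n(12\Delta)$.
\end{theo}

\begin{proof}
Put $\mu_t=(1-t)\mu_0+t\mu$ for $0\le t\le1$. We prove, by induction on $n$, that
\begin{equation}\label{eq:ind}
\frac12\sum_T|w_T(\mu_t)-w_T(\mu_0)|\le(n-1)!\,\big(U_n(12\Delta t)-1\big).
\end{equation}
By (\ref{eq:initial}), this implies $W_I(\mu_t)\le(n-1)!\,U_n(12\Delta t)$. For
$n=1$, both sides of (\ref{eq:ind}) vanish.

The function $w_T(\mu_t)$ is a polynomial in $t$. Its derivative is a sum over the
edges $e$ of $T$. The term for $e$ is the integral of the indicator of
admissibility, with $u_e$ integrated against $\mu-\mu_0$ and the other directions
against $\mu_t$. By cutting $e$, a pair $(T,e)$ is identified with an unordered
partition $\{I',I''\}$ of $I$, a signed tree on each part, and a pair
$(i,j)\in I'\times I''$ of vertices with opposite signs.

Fix the partition, the two signed trees, and admissible directions on each of
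them. These give points $(x_p)_{p\in I'}$ and $(y_q)_{q\in I''}$. We assemble the
two parts by translating the second one by a vector $z$. For
$(p,q)\in I'\times I''$, let $C_{pq}$ and $D_{pq}$ be the circle of radius
$\ell_{pq}$ and the closed disc of radius $r_{pq}$ centred at $x_p-y_q$. If the
new edge is $e=\{i,j\}$, then
\[
z=x_i-y_j\pm\ell_{ij}u_e\in C_{ij},
\]
where the sign is that of $i$. The result is admissible if and only if
$z\notin D_{pq}$ for all $(p,q)\ne(i,j)$. Apply Proposition~\ref{pr:arcs} to these
$N=|I'|\,|I''|$ circles and discs. The integral over $u_e$ against $\mu-\mu_0$ has
absolute value at most $e_{ij}\Delta$. The sum of these absolute values over all
choices of $(i,j)$ is therefore at most $6\Delta|I'|\,|I''|$.

The admissible signed trees on $I'$ have total mass $2W_{I'}(\mu_t)$, and
similarly for $I''$. Consequently
\[
\frac12\sum_T\Big|\frac{d}{dt}w_T(\mu_t)\Big|\le
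12\Delta\sum_{\{I',I''\}}|I'|\,|I''|\,W_{I'}(\mu_t)\,W_{I''}(\mu_t).
\]
By the induction hypothesis, the right-hand side is at most
\[
6\Delta\sum_{h=1}^{n-1}\binom nh h!\,(n-h)!\,U_h(12\Delta t)\,U_{n-h}(12\Delta t),
\]
which equals $(n-1)!\,\frac d{dt}U_n(12\Delta t)$ by (\ref{eq:ode}). Integration
in $t$ gives (\ref{eq:ind}).
\end{proof}

In case (B), we also need to know that (\ref{eq:initial}) is nearly an equality.
From now on we set
\[
\sigma=1/\cos(\pi/k)<1.09 .
\]

\begin{prop}\label{pr:gap}
In case {\rm(B)}, with $|I|=n$, we have $W_I(\mu_0)\ge(n-1)!\,(1-54n^2/k)$.
\end{prop}

\begin{proof}
Consider the configurations counted by Theorem~\ref{th:BI} when all the lengths
equal $1$. Their total mass is $(n-1)!$. We must bound the mass of those having a
non-edge $\{p,q\}$ with $1<|x_p-x_q|\le\sigma$.

Let $j\ne q$ be the neighbour of $p$ on the path from $p$ to $q$. Cutting the edge
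$\{p,j\}$ leaves a configuration on a set $I'\ni p$, of size $h$ say, and a
configuration on its complement $I''\supset\{j,q\}$. Fix these two
configurations. There are $h(n-h)$ choices for $(p,j)$. The points indexed by
$I''$ are at mutual distance at least $1$, and $d=|x_q-x_j|\le1+\sigma$. By
comparing areas, there are at most $(3+2\sigma)^2<27$ choices for $q$.

Let $\varphi\in[0,\pi]$ be the angle between $x_p-x_j$ and $x_q-x_j$; it is
uniformly distributed. Since $|x_p-x_q|^2=1+d^2-2d\cos\varphi$ and $d\ge1$, the
number $\cos\varphi$ must lie in an interval of length at most
$(\sigma^2-1)/2=\frac12\tan^2(\pi/k)$. For $0\le\varphi_1\le\varphi_2\le\pi$, we have
\[
\cos\varphi_1-\cos\varphi_2\ge2\sin^2\frac{\varphi_2-\varphi_1}2
\ge2\Big(\frac{\varphi_2-\varphi_1}\pi\Big)^2 .
\]
So the condition on $\varphi$ has probability at most $\frac12\tan(\pi/k)\le2/k$.
Ignoring all other constraints between $I'$ and $I''$, we find that the mass in
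question is at most
\[
\frac{54}k\sum_{h=1}^{n-1}\binom nh h(n-h)\,(h-1)!\,(n-h-1)!
=\frac{54\,n(n-1)}k\,(n-1)!.\qedhere
\]
\end{proof}

\section{Rooted clusters}

We take for $P$ the regular $k$-gon with centre $0$ and inradius $1/2$ whose outer
unit normals are the $k$-th roots of unity. Its circumradius is $\sigma/2$. The
cells adjacent to $x+P$ are the $x+u-P$, and the cells adjacent to $x-P$ are the
$x-u+P$, where $u^k=1$. We shall use two observations.
\begin{itemize}
\item[(i)] Cells whose centres are at distance greater than $\sigma$ are disjoint.
\item[(ii)] In a cluster, the centres of two cells are at distance $1$ if the cells
are adjacent, and at distance greater than $1$ otherwise.
\end{itemize}
For (i), consider the circumscribed discs. For (ii), the inscribed discs have
disjoint interiors, so the distance is at least $1$. If it equals $1$, the point of
tangency is interior to neither cell. It is then the midpoint of a side of each,
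and these two sides coincide.

Let $\nu_k$ be the uniform probability measure on the $k$-th roots of unity, so that
$\Delta(\nu_k)\le1/k$, and let $I=\{1,\dots,n\}$. Then $k^{n-1}W_I(\nu_k)$ is the
number of pairs $(T,u)$, where $T$ is a signed tree in which $1$ is positive and
$u$ is an admissible choice of $k$-th roots of unity. We call these pairs
\emph{codes}. On the other hand, there are $(n-1)!\,\rho_k(n)$ rooted clusters
whose cells are labelled by $I$, with the label $1$ on $P$.

\subsection{Upper bound}

\begin{prop}\label{pr:upper}
For all $n\ge1$, we have $\rho_k(n)\le k^{n-1}U_n(12/k)$.
\end{prop}

\begin{proof}
The adjacency graph of a cluster may have cycles, while admissibility requires
strict inequalities. We break the ties by ordering the pairs, much as for the
safe trees of \cite{KW}. Number the pairs $f\subset I$ by distinct positive
integers $m(f)$, and consider case (A) with
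\[
\ell_f=r_f=1-\delta^{m(f)},
\]
where $0<\delta<1/n$ is small.

Given a labelled rooted cluster, choose a spanning tree $T$ of its adjacency graph
maximizing $\sum_{e\in T}m(e)$, and sign it so that $1$ is positive. Positive cells
are then translates of $P$, and negative cells are translates of $-P$. For
$e\in T$, let $u_e$ be the vector from the positive to the negative centre. It is
a $k$-th root of unity, and $(T,u)$ determines the labelled cluster.

We check that $(T,u)$ is a code. Let $(x_i)$ be the points that it defines with the
bond lengths $\ell_e$, and let $f=\{p,q\}$ be a non-edge of $T$. If the cells $p$
and $q$ are adjacent, the choice of $T$ implies that $m(e)>m(f)$ for each edge $e$
of the path from $p$ to $q$. Hence
\[
|x_p-x_q|\ge1-(n-1)\delta^{m(f)+1}>r_f .
\]
If they are not adjacent, then (ii) gives $|x_p-x_q|>1>r_f$ for $\delta$ small
enough. There are finitely many labelled rooted clusters, so one value of $\delta$
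serves for all of them.

It follows that $(n-1)!\,\rho_k(n)\le k^{n-1}W_I(\nu_k)$, and
Theorem~\ref{th:stab} concludes the proof.
\end{proof}

\subsection{Lower bound}

\begin{prop}\label{pr:lower}
For all $n\ge1$, we have
\[
t_k(n)\ge k^{n-1}\Big(2-\frac{54n^2}k-U_n(12/k)\Big).
\]
\end{prop}

\begin{proof}
Consider a code in case (B), with $x_1=0$. Place the cell $x_i+P$ at each positive
vertex and the cell $x_i-P$ at each negative vertex. Cells joined by an edge of
$T$ are adjacent, and all other pairs of cells are disjoint by (i). We obtain a
labelled rooted tree-like cluster, from which the code can be read off. Thus
$(n-1)!\,t_k(n)\ge k^{n-1}W_I(\nu_k)$. By Theorem~\ref{th:stab},
\[
W_I(\nu_k)\ge W_I(\mu_0)-(n-1)!\,\big(U_n(12/k)-1\big),
\]
and it remains to apply Proposition~\ref{pr:gap}.
\end{proof}

Together with (\ref{eq:Ubound}), these two propositions give
\begin{equation}\label{eq:window}
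2-\frac{54n^2}k-e^{6n^2/k}\ \le\ \frac{t_k(n)}{k^{n-1}}\ \le\
\frac{\rho_k(n)}{k^{n-1}}\ \le\ e^{6n^2/k},
\end{equation}
which proves the first assertion of Theorem~\ref{th:count}. The same estimates
describe the adjacency graph of a typical cluster.

\begin{cor}
For $n\le\sqrt k$, the law of the adjacency graph of a uniformly random labelled
rooted cluster is within total variation distance $O(n^2/k)$ of the law
$T\mapsto v_T/(n-1)!$ given by Theorem~\ref{th:BI} with all lengths equal to $1$.
\end{cor}

\begin{proof}
Sign each tree so that $1$ is positive, and consider the measures
$T\mapsto w_T(\nu_k)/(n-1)!$ and $T\mapsto w_T(\mu_0)/(n-1)!$ of case (B). By
Theorem~\ref{th:stab} and Proposition~\ref{pr:gap}, they are at distance
$O(n^2/k)$ and have mass $1+O(n^2/k)$. The second is dominated by $v_T/(n-1)!$. By
the proof of Proposition~\ref{pr:lower}, the first is dominated by
$\rho_k(n)/k^{n-1}=1+O(n^2/k)$ times the law of the adjacency graph.
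\end{proof}

\section{Unlabelled clusters}

Given a cluster with $n$ cells, there are $2kn$ isometries of the plane which carry
one of its cells onto $P$. If its symmetry group is $G$, it is therefore congruent
to exactly $2kn/|G|$ rooted clusters. Let $s_k(n)$ be the number of unlabelled
clusters with a nontrivial symmetry. Then
\begin{equation}\label{eq:orbit}
0\le a_k(n)-\frac{\rho_k(n)}{2kn}\le s_k(n).
\end{equation}

\begin{prop}\label{pr:sym}
There is an absolute constant $C$ such that
$s_k(n)\le C^nk^{\lfloor(n-1)/2\rfloor}$ for all $n\ge3$.
\end{prop}

\begin{proof}
A symmetric cluster has a symmetry $g$ of prime order $p$, which is a reflection or
a rotation. A nontrivial rotation fixes at most one cell, so $p\le n$. By lifting a
spanning tree of the quotient of the adjacency graph by $\langle g\rangle$, we get
a connected set $S$ of cells which contains one cell from each orbit. The cluster
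is determined by $S$ and $g$. We describe $S$ by a rooted spanning tree, whose
shape has at most $4^n$ possibilities, and by the side of its parent on which each
cell is glued.

Suppose first that $g$ fixes a cell. We take this cell as the root and place it at
$P$. Up to conjugation by a symmetry of $P$, and up to replacing $g$ by a power,
there are at most $n+2$ choices for $g$. There are at most $2^n$ ways to specify
which other cells of $S$ are fixed. Such cells occur only when $g$ is a reflection.
The centre of each lies on the axis, at distance $1$ from the centre of its parent,
which leaves at most two choices. At most $\lfloor(n-1)/2\rfloor$ cells of $S$ are
not fixed, and there are at most $k$ choices for each. This gives a bound of the
required form.

Suppose now that $g$ fixes no cell, so that $S$ has $m=n/p\le n/2$ cells. Any two
pairs of adjacent cells are congruent. Hence there are at most
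$4^nk^{\max(m-2,0)}$ choices for $S$ up to congruence. Some cell $Q'\notin S$ of
the cluster is adjacent to $S$. After replacing $g$ by a power, we have $Q'=g(Q)$
with $Q\in S$. There are at most $m^2k$ choices for $(Q,Q')$. A reflection, or a
rotation through a given nonzero angle, is determined by the image of one point
which it moves. There are at most $n^2$ choices for $p$ and the angle. The total
power of $k$ is thus $\max(m-1,1)\le\lfloor(n-1)/2\rfloor$, and the other factors
are at most exponential in $n$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:count}]
For $n=4$, Proposition~\ref{pr:sym} gives $s_k(4)=O(k)$. For $5\le n\le\sqrt k$, it
gives
\[
\frac{s_k(n)}{k^{n-3}}\le C^nk^{-(n-5)/2}\le C^nn^{-(n-5)}=O(1).
\]
So $s_k(n)=O(k^{n-3})$ for $4\le n\le\sqrt k$, and (\ref{eq:free}) follows from
(\ref{eq:window}) and (\ref{eq:orbit}).
\end{proof}

The condition $n\ge4$ is necessary. Every cluster of three cells has an axis of
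symmetry, and $a_k(3)\sim k/3$. For $n=4$, formula (\ref{eq:free}) reads
$a_k(4)=k^2/8+O(k)$, in agreement with the exact formulas of Koch and Kurz
\cite{KK}. Table~\ref{tab} compares (\ref{eq:free}) with the values that they
computed for $n=5$, $6$ and $7$.

\begin{table}[h]
\centering\small
\begin{tabular}{|c|r|c|r|c|r|c|}
\hline
$k$ & $a_k(5)$ & ratio & $a_k(6)$ & ratio & $a_k(7)$ & ratio\\
\hline
10 & 127   & 1.270 & 985    & 1.182 & 8350     & 1.169\\
20 & 776   & 0.970 & 11876  & 0.891 & 195122   & 0.854\\
30 & 2641  & 0.978 & 62252  & 0.922 & 1557663  & 0.897\\
40 & 6760  & 1.056 & 221521 & 1.038 & 7634297  & 1.044\\
50 & 12309 & 0.985 & 495988 & 0.952 & 20944951 & 0.938\\
\hline
\end{tabular}
\caption{Values of $a_k(n)$ from \cite{KK}, and their ratios to $k^{n-2}/(2n)$}
\label{tab}
\end{table}

\section{Asymptotics for fixed $k$}

The lower bound in (\ref{eq:window}) is useful only for $n=O(\sqrt k)$. We extend it
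to all $n$ by a variant of Klarner's concatenation \cite{Kl}. Consider the clusters
with $n$ cells in which every cell is a translate of $P$ or of $-P$. Let $q_n$ be
their number up to translation, and $\tau_n$ the corresponding number of tree-like
clusters. A translation class contains at most $n$ rooted clusters, and either it
or its image under $z\mapsto-z$ contains at least one. Therefore
\begin{equation}\label{eq:classes}
\rho_k(n)/n\le q_n\le2\rho_k(n),\qquad t_k(n)/n\le\tau_n\le2t_k(n).
\end{equation}

\begin{prop}\label{pr:concat}
For all $m,n\ge1$, we have $\tau_n\ge1$ and
\[
q_{m+n+2}\ge\tfrac12\,q_mq_n,\qquad\tau_{m+n+2}\ge\tfrac12\,\tau_m\tau_n .
\]
\end{prop}

\begin{proof}
For each of the polygons $P$ and $-P$, fix an outer unit normal $u$ with
$|\arg u|\le\pi/k$, making the same choice if $P=-P$. The \emph{successor} of a cell
is the cell adjacent to it in this direction. Order the cells of a cluster
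lexicographically by the real and imaginary parts of their centres.

Let $x$ be the centre of the last cell of a cluster, $x+u$ the centre of its
successor, and $x'$ the centre of any other cell of the cluster. Then
$d=|x'-x|\ge1$, and the angle between $x'-x$ and $u$ is at least $\pi/2-\pi/k$.
Since $k\ge8$,
\[
|x'-(x+u)|^2\ge d^2+1-2d\sin(\pi/k)\ge2-2\sin(\pi/8)>1.23>\sigma^2 .
\]
By (i), the successor of the last cell meets no other cell of the cluster.
Appending successors repeatedly shows that $\tau_n\ge1$. The same computation shows
that a cell whose successor is the first cell of a cluster meets no other cell of
that cluster.

Now take clusters $A$ and $B$ with $m$ and $n$ cells. Let $Q_0$ be the last cell of
$A$, and let $Q_{j+1}$ be the successor of $Q_j$. The first cell of $B$ is a
translate of $Q_2$ or of $Q_3$. Choose the least $j\in\{2,3\}$ for which it is a
translate of $Q_j$, and translate $B$ so that its first cell is $Q_j$. Form
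\[
A\cup\{Q_1,\dots,Q_{j-1}\}\cup B .
\]
Each step to a successor increases the real part by at least $\cos(\pi/k)$, and
$2\cos(\pi/k)>\sigma$. With the previous paragraph, this shows that the only new
pairs of cells which meet are the adjacent pairs $\{Q_i,Q_{i+1}\}$, $0\le i<j$. If
$j=2$, append the successor of the last cell as well.

The result is a cluster with $m+n+2$ cells, which is tree-like if $A$ and $B$ are.
Once $j$ is known, $A$ and $B$ are recovered from the order of the cells. So the
construction is at most two-to-one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:growth}]
The upper bound in (\ref{eq:uniform}) follows from Proposition~\ref{pr:upper} and
(\ref{eq:Ubound}), since $2\sqrt{12}<7$.

We turn to the lower bound. If $k<48^2$, it is smaller than $1$, and $t_k(n)\ge1$ by
Proposition~\ref{pr:concat} and (\ref{eq:classes}). Assume then that $k\ge48^2$, and
put $m=\lfloor\sqrt k/12\rfloor\ge4$. For $n\le m$, inequality (\ref{eq:window})
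gives
\begin{equation}\label{eq:small}
\frac{t_k(n)}{k^{n-1}}\ge1-\frac{61n^2}k\ge
\max\Big(\frac12,\ e^{-11n/\sqrt k}\Big),
\end{equation}
which is sufficient. For $n>m$, put $s=\lceil(n+2)/(m+2)\rceil$. Then
\[
s\le\frac{2(n+2)}{m+2}\le\min\Big(\frac{n+2}3,\ \frac{34n}{\sqrt k}\Big).
\]
As $3s\le n+2\le s(m+2)$, we can write $n+2=\sum_{i=1}^s(n_i+2)$ with
$1\le n_i\le m$. Proposition~\ref{pr:concat}, (\ref{eq:classes}) and
(\ref{eq:small}) yield
\[
t_k(n)\ge\frac{\tau_n}2\ge\prod_{i=1}^s\frac{\tau_{n_i}}2
\ge\prod_{i=1}^s\frac{k^{n_i-1}}{4m}
=\frac{k^{n+2-3s}}{(4m)^s}\ge k^{n-1}k^{-4s}.
\]
Since $4s\le136n/\sqrt k$, this proves (\ref{eq:uniform}).

By Proposition~\ref{pr:concat}, the positive sequences $q_{n-2}/2$ and
$\tau_{n-2}/2$, $n\ge3$, are supermultiplicative. Their $n$-th roots converge by
Fekete's lemma. By (\ref{eq:classes}) and the inequalities
$\rho_k(n)/(2kn)\le a_k(n)\le\rho_k(n)$, the limits are $\lambda_k$ and
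$\lambda_k^{\rm tree}$. Taking $n$-th roots in (\ref{eq:uniform}) now gives
\[
k-136\sqrt k\log k\le\lambda_k^{\rm tree}\le\lambda_k\le k\,e^{7/\sqrt k},
\]
and (\ref{eq:lambda}) follows.
\end{proof}

We can now say how often a $k$-gonal 2-tree is an actual plane figure. Consider the
outerplanar $k$-gonal 2-trees with $n$ polygons, that is, those in which each edge
lies on at most two polygons, rooted by identifying one polygon with $P$. Such a
2-tree unfolds in a unique way into $n$ regular $k$-gons. Call it \emph{realizable}
if these $n$ polygons form a tree-like cluster, so that there is neither an overlap
nor an additional common side.

\begin{cor}
Let $p_k(n)$ be the proportion of rooted outerplanar $k$-gonal 2-trees with $n$
polygons which are realizable. Then
\[
p_k(n)=\frac{(n-1)!}{n^{n-2}}\left(1+O\Big(\frac{n^2}k\Big)\right)
\quad\text{for }n\le\sqrt k,
\]
and
\[
\lim_{n\to\infty}p_k(n)^{1/n}=\frac1e+O\Big(\frac{\log k}{\sqrt k}\Big).
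\]
\end{cor}

\begin{proof}
There are $t_k(n)$ realizable 2-trees. The generating series of all rooted
outerplanar 2-trees is $xB^k$, where $B=1+xB^{k-1}$. By Lagrange inversion, their
number is
\[
\frac k{(k-1)n+1}\binom{(k-1)n+1}{n-1}.
\]
For $n\le\sqrt k$, this equals $k^{n-1}n^{n-2}(1+O(n/k))/(n-1)!$. For fixed $k$, its
$n$-th root tends to $(k-1)^{k-1}/(k-2)^{k-2}=ek+O(1)$. We conclude with
Theorems~\ref{th:count} and~\ref{th:growth}.
\end{proof}

\begin{rem}
The numerical constants have not been optimized, and the method gives nothing new
for $k=3$, $4$ or $6$. The order $\sqrt k$ of the error comes from the worst-case
bound $6|I'|\,|I''|$ on the number of arcs in the proof of Theorem~\ref{th:stab}. We
expect that $\lambda_k=k+O(1)$, but have not proved it.
\end{rem}

\end{document}
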